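\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Pf}{Pf}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sd}{\mathbin{\triangle}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title{Tournaments with Bounded Principal Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For odd $k$, the class $\D_k$ consists of the tournaments whose skew-adjacency matrix has no principal minor larger than $k^2$. Its structure is known for $k=1,3,5$, where all members arise from a few small tournaments by switching and by replacing vertices with transitive tournaments. We prove that a description of this kind holds for every $k$, with building blocks on at most $100(k+3)$ vertices. For all sufficiently large $k$ we obtain the optimal bound $k+1$ and identify the unique block attaining it. It follows that membership in $\D_k$ is decided by the principal minors of order $O(k)$, and for large $k$ by those of order at most $k+3$, which is best possible.
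\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification:} 05C20; 05C50; 15A15; 15A66

\section{Introduction}\label{intro}

The \emph{skew-adjacency matrix} of a tournament has entry $1$ in position $(i,j)$ if $i$ dominates $j$, entry $-1$ if $j$ dominates $i$, and zeros on the diagonal. Its principal minors of odd order vanish, and those of even order are squares of odd integers. For a positive odd integer $k$, let $\D_k$ be the class of tournaments all of whose principal minors are at most $k^2$. This paper concerns the problem of describing $\D_k$.

Two operations preserve $\D_k$. \emph{Switching} reverses all arcs between a set of vertices and its complement, and a \emph{transitive blow-up} replaces each vertex by a transitive tournament. The members of $\D_1$ are the switchings of transitive tournaments, also known as local orders~\cite{BC}. Boussa\"{\i}ri, Ezzahir, Lakhlifi and Mahzoum~\cite{BELM} characterized $\D_3$, and Zeng and You~\cite{ZY} characterized $\D_5$. In both cases the class is generated under the two operations by a short list, whose largest member is a tournament $L_{k+1}$ with $k+1$ vertices. For general $k$, Zeng, You, Zhao and Lai~\cite{ZYZL} described the members of $\D_k$ that contain $L_{k+1}$. These results leave the structure of $\D_k$ open for $k\ge7$. In particular, they do not say whether a finite list of generators exists.

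A tournament is called \emph{basic} if the two operations do not produce it from a smaller one. Our main result (Theorem~\ref{main}) is that a basic member of $\D_k$ has at most $100(k+3)$ vertices. Thus every $\D_k$ is generated by a finite list, which can be found by a bounded search. For $k\ge10^{23}$ we prove the exact bound $k+1$ and show that only $L_{k+1}$ attains it. We do not decide whether the exact bound also holds for $7\le k<10^{23}$.

We then show that $\D_k$ is defined by local conditions (Theorem~\ref{local}). If the principal minors of order at most $100(k+3)$ do not exceed $k^2$, then no principal minor does. For $k\ge10^{23}$ the order $k+3$ suffices, and for no $k$ can a smaller order be used.

The proofs have two ingredients. The first is the Cayley transform of the skew-adjacency matrix, a rational orthogonal matrix whose minors have a small common denominator. An entropy inequality of Anari, Oveis Gharan and Vinzant~\cite{AOV} forces it to be close to a signed permutation matrix. (Denominators of rational orthogonal matrices are used for a related purpose in the work of Wang and Xu~\cite{WX} on generalized spectra of graphs.) This pairs most rows of the skew-adjacency matrix with columns in such a way that only $40$ differences occur. The second ingredient is the classical fact that the principal Pfaffians are the coordinates of a pure spinor~\cite{Ch}. It shows that pairs with the same difference act additively on Pfaffians, so there cannot be many of them.

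The following table shows where the statements and their proofs are found.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & Definitions and results & Proofs\\ \hline
Structure of $\D_k$ & Section~\ref{results} & Section~\ref{mainproofs}\\ \hline
Links and bundles & Section~\ref{links} & Sections~\ref{cayley}, \ref{spinor}\\ \hline
\end{tabular}
\end{center}

Section~\ref{results} fixes the terminology and states the theorems. Section~\ref{links} introduces the pairings of rows with columns and states two propositions about them. These are proved in Sections~\ref{cayley} and~\ref{spinor}, which do not depend on each other. Section~\ref{mainproofs} combines them.

\section{The classes $\D_k$}\label{results}

In this section, we define basic tournaments and the tournaments $L_n$, and we state Theorems~\ref{main}--\ref{core}.

\begin{Definition}
Let $T$ be a tournament on $V=\{1,\dots,n\}$ with skew-adjacency matrix $S=(s_{ij})$. For an \emph{even set} $U\subseteq V$, that is, a set of even size, let $\Pf(U)$ be the Pfaffian of the principal submatrix on $U$, with $\Pf(\varnothing)=1$. It is a sum of an odd number of terms $\pm1$, so it is odd. The corresponding principal minor is $\Pf(U)^2$. For a positive odd integer $k$, we write $T\in\D_k$ if $|\Pf(U)|\le k$ for all even sets $U$.
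\end{Definition}

\begin{Definition}
A \emph{switching} of $T$ replaces $S$ by $DSD$, where $D$ is diagonal with entries $\pm1$. This does not change the numbers $|\Pf(U)|$. Two tournaments are \emph{equivalent} if one is isomorphic to a switching of the other. A \emph{transitive blow-up} of $T$ is obtained by replacing each vertex $i$ with a nonempty transitive tournament $T_i$, and directing all arcs from $T_i$ to $T_j$ whenever $s_{ij}=1$.
\end{Definition}

\begin{Definition}[cf.~\cite{ZYZL}]
Distinct vertices $i$, $j$ are \emph{twins} if there is a sign $\eta$ such that $s_{lj}=\eta s_{li}$ for all $l\notin\{i,j\}$. A tournament without twins is \emph{basic}. With this convention, a basic tournament has one vertex or at least four.
\end{Definition}

The following reduction underlies~\cite{BELM,ZY,ZYZL}.

\begin{Proposition}\label{reduction}\quad
\begin{enumerate}\itemsep=0pt
\item[$(a)$] If $i$, $j$ are twins in $T$, then $T\in\D_k$ if and only if $T-j\in\D_k$.
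\item[$(b)$] Every tournament $T$ is equivalent to a transitive blow-up of a basic tournament $R$. For any such $R$, we have $T\in\D_k$ if and only if $R\in\D_k$.
\end{enumerate}
\end{Proposition}

\begin{Definition}[\cite{ZY}]
For even $n\ge4$, the tournament $L_n$ has vertices $v_1,\dots,v_{n-1}$ and $a$. The vertex $v_t$ dominates $v_u$ for $t<u$, and $a$ dominates $v_t$ exactly when $t$ is odd.
\end{Definition}

\begin{Proposition}[cf.~\cite{ZY}]\label{Ln}
The tournament $L_n$ is basic. It has $|\Pf(V)|=n-1$, and the maximum of $|\Pf(U)|$ over the even sets $U\ne V$ is $n-3$.
\end{Proposition}

\begin{Remark}
By~\cite{BELM,ZY}, for $k\le5$ every basic member of $\D_k$ with more than one vertex is equivalent to some $L_n$. This fails for $k=7$. The Paley tournament on $7$ vertices satisfies $S^{\mathsf T}S=7I-J$, where $J$ is the all-ones matrix. Hence it is basic, and its seven principal minors of order $6$ all equal $49$, so it lies in $\D_7$.
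\end{Remark}

\begin{Theorem}\label{main}
Let $k$ be a positive odd integer.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] A tournament lies in $\D_k$ if and only if it is equivalent to a transitive blow-up of a basic member of $\D_k$. Every basic member of $\D_k$ has at most $100(k+3)$ vertices.
\item[$(b)$] If $k\ge10^{23}$, then every basic member of $\D_k$ has at most $k+1$ vertices, and those with $k+1$ vertices are exactly the tournaments equivalent to $L_{k+1}$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{local}
Let $k$ be a positive odd integer. Put $m=k+3$ if $k\ge10^{23}$, and $m=100(k+3)$ otherwise. For any tournament $T$, the following are equivalent:
\begin{itemize}\itemsep=0pt
\item all principal minors of $S$ are at most $k^2$,
\item all principal minors of $S$ of order at most $m$ are at most $k^2$.
\end{itemize}
For every $k$, the equivalence fails if $m$ is replaced by a number smaller than $k+3$.
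\end{Theorem}

Both theorems follow from a single statement, in which no bound on $\det S$ itself is assumed. We call $T$ \emph{$k$-admissible} if $T-w\in\D_k$ for every vertex $w$.

\begin{Theorem}\label{core}
Let $T$ be a basic $k$-admissible tournament with $n$ vertices.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] We have $n\le100(k+3)$.
\item[$(b)$] If $k\ge10^{23}$ and $n\ge3k/4$, then $n$ is even and $T$ is equivalent to $L_n$.
\end{enumerate}
\end{Theorem}

The constants have not been optimized. All results of this section are proved in Section~\ref{mainproofs}.

\section{Links and bundles}\label{links}

In this section, we compare the rows of $I+S$ with its columns. Let $p_i$ be the $i$th column of $I+S$, and let $q_j$ be its $j$th row, which is also the $j$th column of $I-S$. Both lie in $\{-1,1\}^n$.

\begin{Definition}
A \emph{link} is a triple $\lambda=(j,i,\sigma)$ with $j,i\in V$ and $\sigma\in\{-1,1\}$. We allow $i=j$. We call $j=j_\lambda$ its \emph{tail} and $i$ its \emph{head}, and we define its \emph{vector} by
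\[
z_\lambda=\tfrac12(q_j-\sigma p_i)\in\{-1,0,1\}^n.
\]
A \emph{system} is a set of links with distinct tails and distinct heads. A \emph{bundle with vector $z$} is a system in which every link has vector $z$ or $-z$.
\end{Definition}

\begin{Example}
In $L_n$, the links $(v_{t+1},v_t,-1)$ for $1\le t\le n-2$ form a bundle. Its vector is the coordinate vector $e_a$.
\end{Example}

\begin{Remark}\label{linkfacts}
We record three consequences of the definition.
\begin{enumerate}\itemsep=0pt
\item[(i)] In a basic tournament with $n\ge2$, no link has vector $0$. Indeed, $q_j=\sigma p_i$ with $i\ne j$ makes $i$, $j$ twins, while $q_j$ and $p_j$ agree in position $j$ and are opposite elsewhere.
\item[(ii)] After switching by $D=\operatorname{diag}(d_l)$, the link $(j,i,\sigma d_id_j)$ has vector $d_jDz_\lambda$. So switching takes a bundle with vector $z$ to a bundle with vector $Dz$.
\item[(iii)] A vertex $w$ is the head or tail of at most two links of a system. The other links form a system in $T-w$, and their vectors there are the restrictions of their vectors in $T$.
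\end{enumerate}
\end{Remark}

\begin{Definition}
The mean of the principal minors of even order is
\[
d=d(T)=2^{1-n}\sum_{U\text{ even}}\Pf(U)^2=2^{1-n}\det(I+S).
\]
It is a positive integer, because the determinant of any $n\times n$ matrix with entries $\pm1$ is divisible by $2^{n-1}$.
\end{Definition}

The first proposition says that when $d$ is small compared with $n$, a few bundles cover most of the vertices.

\begin{Proposition}\label{few}
Let $T$ be basic with $n\ge2$ vertices. Let $t>1$ and $\theta=8t\ln d/n$, and suppose that
\begin{equation}\label{thetacond}
\theta<\tfrac15\qquad\text{and}\qquad(1.1\,\theta)^{5/2}<1/d.
\end{equation}
Then $T$ has a system of at least $(1-1/t)n$ links which is a disjoint union of at most $40$ bundles. The vectors of these bundles are nonzero and pairwise linearly independent.
\end{Proposition}

The second proposition limits the sizes of bundles.

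\begin{Proposition}\label{sizes}
Let $T$ be $k$-admissible with $n\ge5$ vertices, and let $C$ be a bundle with vector $z\ne0$.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] We have $|C|\le k+3$.
\item[$(b)$] Let $C'$ be a bundle with vector $z'$, where $z$, $z'$ are linearly independent and $C\cup C'$ is a system. Then $\min(|C|,|C'|)\le2+(14k)^{2/3}$.
\item[$(c)$] If $T$ is basic and $|C|>1+\frac23(k+8)$, then $n$ is even and $T$ is equivalent to $L_n$.
\end{enumerate}
\end{Proposition}

\section{Proof of Proposition~\ref{few}}\label{cayley}

In this section, we work with the Cayley transform
\[
O=(o_{ij})=(I+S)^{-1}(I-S),
\]
which is orthogonal because $S$ is skew-symmetric. We have $(I+S)e_i=p_i$ and $(I+S)Oe_j=q_j$. Hence for a link $\lambda=(j,i,\sigma)$,
\begin{equation}\label{linkcayley}
(I+S)(Oe_j-\sigma e_i)=2z_\lambda.
\end{equation}

\begin{Lemma}\label{minors}
For any integer matrix $Z$, every minor of $O-Z$ lies in $\frac1d\Z$.
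\end{Lemma}

\begin{proof}
Up to sign, the minor of $O$ with rows $A$ and columns $B$ is the determinant of the matrix with columns $e_i$ for $i\notin A$ and $Oe_j$ for $j\in B$. Multiplying that matrix by $I+S$ gives a matrix with entries $\pm1$, whose determinant is divisible by $2^{n-1}$. Since $\det(I+S)=2^{n-1}d$, this proves the lemma for $Z=0$. A minor of $O-Z$ is an integer combination of $1$ and of minors of $O$.
\end{proof}

Put $\theta_j=1-\max_io_{ij}^2$. The use of Jensen's inequality in the next proof is the determinantal case of the entropy bound in~\cite{AOV}.

\begin{Lemma}\label{defect}
We have $\sum_j\theta_j\le8\ln d$.
\end{Lemma}

\begin{proof}
Fix a nonempty set $B$ of columns. Let $x_i=(o_{ij})_{j\in B}$, viewed as a column vector, and let $\kappa_i=|x_i|^2$. Then $\sum_ix_ix_i^{\mathsf T}$ is the identity matrix. By the Cauchy--Binet formula, the numbers
\[
P(A)=\det\Bigl(\sum_{i\in A}x_ix_i^{\mathsf T}\Bigr),\qquad A\subseteq V,\quad|A|=|B|,
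\]
form a probability distribution. The probability that $i\notin A$ is $\det(I-x_ix_i^{\mathsf T})=1-\kappa_i$. Since $\ln\det$ is concave on positive definite matrices,
\[
\E\ln P(A)+\sum_i\kappa_i\ln\frac1{\kappa_i}
=\E\ln\det\Bigl(\sum_{i\in A}\frac{x_ix_i^{\mathsf T}}{\kappa_i}\Bigr)
\le\ln\det\Bigl(\sum_ix_ix_i^{\mathsf T}\Bigr)=0,
\]
where indices with $\kappa_i=0$ are omitted. Each $P(A)$ is the square of a minor of $O$, so by Lemma~\ref{minors} it is either $0$ or at least $d^{-2}$. Using $\ln(1/\kappa)\ge1-\kappa$, we obtain
\begin{equation}\label{kappa}
\sum_i\kappa_i(1-\kappa_i)\le2\ln d.
\end{equation}
This holds trivially for $B=\varnothing$ as well.

Now choose $B\subseteq V$ uniformly at random. As $\kappa_i(1-\kappa_i)=\sum_{j\in B,\,l\notin B}o_{ij}^2o_{il}^2$, its mean is $\frac14(1-\sum_jo_{ij}^4)$. Averaging~\eqref{kappa} therefore gives $\sum_j(1-\sum_io_{ij}^4)\le8\ln d$. Finally, $\sum_io_{ij}^4\le\max_io_{ij}^2$ for each $j$.
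\end{proof}

\begin{proof}[Proof of Proposition~\ref{few}]
By Lemma~\ref{defect}, at least $(1-1/t)n$ indices $j$ satisfy $\theta_j\le\theta$. For each of them, let $o_{ij}$ be the entry of largest absolute value in column $j$, let $\sigma$ be its sign, and form the link $(j,i,\sigma)$. Since $o_{ij}^2>4/5$ and the rows of $O$ are unit vectors, the heads are distinct. So these links form a system. The vectors $c_j=Oe_j-\sigma e_i$ satisfy
\[
|c_j|^2=2(1-|o_{ij}|)=\frac{2\theta_j}{1+|o_{ij}|}\le1.1\,\theta.
\]

Suppose that five of the $c_j$ are linearly independent. Then they have a nonzero $5\times5$ minor. Its absolute value is at least $1/d$ by Lemma~\ref{minors}, and at most $(1.1\,\theta)^{5/2}$ by Hadamard's inequality. This contradicts~\eqref{thetacond}.

By~\eqref{linkcayley}, the vectors of our links therefore lie in a subspace of dimension at most $4$. Such a subspace projects injectively onto some set of at most four coordinates, so it contains at most $3^4-1=80$ nonzero vectors from $\{-1,0,1\}^n$. No link has vector $0$, by Remark~\ref{linkfacts}(i). Grouping the links by their vectors up to sign, we obtain at most $40$ bundles. Two nonzero vectors in $\{-1,0,1\}^n$ that are not equal up to sign are linearly independent.
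\end{proof}

\section{Proof of Proposition~\ref{sizes}}\label{spinor}

In this section, we let links act on the exterior algebra of $\R^n$. We identify an element $X=\sum_UX(U)e_U$ with the function $X$ on subsets of $V$, where $e_U$ is the wedge product of the $e_i$, $i\in U$, in increasing order. The symbol $\sd$ denotes symmetric difference, and we write $U\sd j$ for $U\sd\{j\}$.

Let $\varepsilon_i$ be left multiplication by $e_i$, and let $\iota_i$ be its adjoint, the contraction. Put
\[
\gamma_i=\varepsilon_i+\iota_i,\qquad\gamma'_i=\varepsilon_i-\iota_i.
\]
These $2n$ operators anticommute pairwise, and $\gamma_i^2=1$, $(\gamma'_i)^2=-1$. Both $\gamma_i$ and $\gamma'_i$ send $e_U$ to $\pm e_{U\sd i}$. The principal Pfaffians are the coordinates of
\[
F=\exp\Bigl(\sum_{i<j}s_{ij}\,e_i\wedge e_j\Bigr)=\sum_{U\text{ even}}\Pf(U)e_U.
\]
Since $\iota_iF=(\sum_ls_{il}e_l)\wedge F$, we have $\gamma_jF=q_j\wedge F$ and $\gamma'_iF=p_i\wedge F$.

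\begin{Definition}
For a link $\lambda=(j,i,\sigma)$, set
\[
\delta_\lambda=\tfrac12(\gamma_j-\sigma\gamma'_i),\qquad
\tau_\lambda=\sigma\gamma_j\gamma'_i,\qquad
P_\lambda=\tfrac12(1-\tau_\lambda)=\gamma_j\delta_\lambda.
\]
\end{Definition}

Thus $\delta_\lambda^2=0$ and $\delta_\lambda F=z_\lambda\wedge F$. The operator $\tau_\lambda$ is a signed permutation of the coordinates that preserves the parity of sets. If $\lambda\ne\mu$ belong to a system, then $\delta_\lambda$ anticommutes with $\delta_\mu$ and with $\gamma_{j_\mu}$. Hence $P_\mu$ commutes with $\delta_\lambda$, and likewise with $P_\lambda$.

\begin{Lemma}\label{additive}
Let $C$ be a bundle with vector $z$, and let $G=z\wedge F$.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] We have $P_\lambda P_\mu F=0$ for distinct $\lambda,\mu\in C$.
\item[$(b)$] If $T\in\D_k$, then $\sum_{\lambda\in C}|G(U\sd j_\lambda)|\le k$ for every even set $U$.
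\end{enumerate}
\end{Lemma}

\begin{proof}
Since $\delta_\mu F=\pm\delta_\lambda F$, we have $\delta_\lambda\delta_\mu F=0$. Therefore $P_\lambda P_\mu F=-\gamma_{j_\lambda}\gamma_{j_\mu}\delta_\lambda\delta_\mu F=0$, which is~(a). It follows that for every $A\subseteq C$,
\[
\Bigl(\prod_{\lambda\in A}\tau_\lambda\Bigr)F=F-2\sum_{\lambda\in A}P_\lambda F.
\]
If $T\in\D_k$, all coordinates of the left-hand side lie in $[-k,k]$. Evaluate at $U$, first for the set $A$ of all $\lambda$ with $(P_\lambda F)(U)>0$ and then for its complement in $C$. The two values differ by $2\sum_\lambda|(P_\lambda F)(U)|$, which is thus at most $2k$. As $P_\lambda F=\pm\gamma_{j_\lambda}G$, this proves~(b).
\end{proof}

\begin{Corollary}\label{small}
Let $T$ be $k$-admissible with $n\ge5$, and let $C$ and $G$ be as in Lemma~\ref{additive}. Then for every even set $U$ with $|U|\le4$ and every $h>0$,
\[
\sum_{\lambda\in C}\min\bigl(h,|G(U\sd j_\lambda)|\bigr)\le k+2h.
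\]
\end{Corollary}

\begin{proof}
Choose $w\notin U$ and apply Lemma~\ref{additive}(b) in $T-w$. By Remark~\ref{linkfacts}(iii), at most two links are lost, and the terms belonging to the others are unchanged.
\end{proof}

\begin{Lemma}\label{two}
Let $T\in\D_k$. Let $C$, $C'$ be bundles with linearly independent vectors $z$, $z'$, and suppose that $C\cup C'$ is a system. Then $|C|\sqrt{|C'|}\le14k$.
\end{Lemma}

\begin{proof}
We may assume that both bundles are nonempty. Let $G=z\wedge F$, and let $\E_W$ denote the mean over all odd sets $W$. Averaging Lemma~\ref{additive}(b) over $U$ gives
\begin{equation}\label{upperG}
|C|\cdot\E_W|G(W)|\le k.
\end{equation}
It remains to bound $\E_W|G(W)|$ from below.

We claim that for each $\mu=(j,i,\sigma)\in C'$, we have $|(P_\mu G)(W)|\ge\frac12$ for at least a quarter of the odd sets $W$. Moving $\delta_\mu$ past $z$ gives
\[
2\delta_\mu G=\bigl(z(j)+\sigma z(i)\bigr)F-2\,z\wedge z_\mu\wedge F
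=\Bigl(b+\sum_{l<m}b_{lm}\,e_l\wedge e_m\Bigr)\wedge F,
\]
where $b$ and the $b_{lm}$ are integers and some $b_{lm}$ is nonzero. Let $2^v$ be the largest power of $2$ dividing all of these integers. Every Pfaffian is odd, so for an even set $U$ with indicator vector $x$,
\[
2^{-v}(2\delta_\mu G)(U)\equiv2^{-v}b+\sum_{l<m}2^{-v}b_{lm}\,x_lx_m\pmod2.
\]
The right-hand side is odd for $U=\varnothing$ or for some $U$ of size $2$. It is therefore a nonzero polynomial function of degree at most $2$ on the $\mathbb F_2$-vector space of even sets. By the formula for the minimum distance of Reed--Muller codes~\cite[Chapter~13]{MS}, such a function is nonzero at a quarter of the points or more. Since $P_\mu G=\gamma_j\delta_\mu G$, the claim follows.

Fix $\lambda\in C$, so that $G=\pm\delta_\lambda F$. For distinct $\mu,\nu\in C'$, Lemma~\ref{additive}(a) gives $P_\mu P_\nu G=\pm\delta_\lambda P_\mu P_\nu F=0$. Hence for every $A\subseteq C'$,
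\[
\Bigl(\prod_{\mu\in A}\tau_\mu\Bigr)G=G_0+\sum_{\mu\in C'}\xi_\mu P_\mu G,
\]
where $G_0=G-\sum_{\mu\in C'}P_\mu G$, and $\xi_\mu$ equals $-1$ for $\mu\in A$ and $1$ otherwise. The left-hand side has the same mean absolute value as $G$.

Choose $A$ uniformly at random. For real numbers $c$ and $y_\mu$, symmetry and Khintchine's inequality give
\[
\E\Bigl|c+\sum_\mu\xi_\mu y_\mu\Bigr|\ge\E\Bigl|\sum_\mu\xi_\mu y_\mu\Bigr|\ge\frac1{\sqrt3}\Bigl(\sum_\mu y_\mu^2\Bigr)^{1/2}.
\]
Let $N(W)$ be the number of $\mu\in C'$ with $|(P_\mu G)(W)|\ge\frac12$. Then
\[
\E_W|G(W)|\ge\frac{\E_W\sqrt{N(W)}}{2\sqrt3}\ge\frac{\E_WN(W)}{2\sqrt{3|C'|}}\ge\frac{\sqrt{|C'|}}{8\sqrt3}.
\]
Together with~\eqref{upperG} and $8\sqrt3<14$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sizes}(b)]
Choose two coordinates on which $z$ and $z'$ are already independent, and let $w$ be any other vertex. Apply Lemma~\ref{two} in $T-w$, where each bundle has lost at most two links. If $N=\min(|C|,|C'|)\ge2$, we get $(N-2)^{3/2}\le14k$.
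\end{proof}

\begin{proof}[Proof of Proposition~\ref{sizes}(a)]
By Remark~\ref{linkfacts}(ii), we may switch so that $z$ is the indicator vector of a nonempty set $Y$. Let $j$ be the tail of a link $\lambda\in C$. The vectors $q_j$ and $z_\lambda$ agree wherever $z_\lambda$ is nonzero, so $q_j$ is constant on $Y$. If $j\in Y$, then the constant is $q_j(j)=1$, so $j$ dominates all other vertices of $Y$. This happens for at most one $j$. Thus the set $K$ of tails outside $Y$ satisfies $|K|\ge|C|-1$, and
\begin{equation}\label{module}
s_{aj}=s_{bj}\qquad\text{for all }a,b\in Y\text{ and }j\in K.
\end{equation}

If $K$ is empty, we are done. Otherwise take $a\in Y$, $u\in K$ and $U=\{a,u\}$. For $j\in K$, the set $U\sd j$ meets $Y$ only in $a$, so $|G(U\sd j)|=|\Pf(\{u\}\sd j)|=1$. Corollary~\ref{small} with $h=1$ gives $|K|\le k+2$.
\end{proof}

For the last part we use the following standard facts. A \emph{diamond} is a set of four vertices whose Pfaffian is $\pm3$. If $j$ dominates $a$, $b$, $c$, then the Pfaffian of $\{j,a,b,c\}$ is $\pm(s_{ab}+s_{bc}+s_{ca})$. So this set is a diamond exactly when $a$, $b$, $c$ form a directed cycle. By switching so that $j$ dominates the vertices in question, we see that
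\begin{itemize}\itemsep=0pt
\item a tournament without diamonds is a switching of a transitive tournament,
\item if $Q$ is a diamond and $j\notin Q$, then $j$ forms a diamond with some three vertices of $Q$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{sizes}(c)]
We keep the notation from the proof of part~(a). Now $|K|>\frac23(k+8)$. Fix $u\in K$. By Corollary~\ref{small}, every $U$ of size $4$ satisfies
\begin{equation}\label{three}
\sum_{j\in K}\min\bigl(3,|G(U\sd j)|\bigr)\le k+6.
\end{equation}
We apply this three times. For an ordered quadruple, write $[a,b,c,e]=s_{ab}s_{ce}-s_{ac}s_{be}+s_{ae}s_{bc}$.

First, suppose that $s_{aw}\ne s_{bw}$ for some $a,b\in Y$ and $w\notin Y$. By~\eqref{module}, $w\notin K$. Take $U=\{a,b,w,u\}$. For $j\in K\setminus\{u\}$, equation~\eqref{module} gives
\[
\pm G(U\sd j)=[b,w,u,j]-[a,w,u,j]=(s_{bw}-s_{aw})s_{uj}=\pm2.
\]
Then~\eqref{three} yields $2(|K|-1)\le k+6$, a contradiction.

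Second, suppose that $a,b,c\in Y$ form a directed cycle. Take $U=\{a,b,c,u\}$. For $j\in K\setminus\{u\}$, equation~\eqref{module} gives
\[
\pm G(U\sd j)=[b,c,u,j]-[a,c,u,j]+[a,b,u,j]=(s_{bc}+s_{ca}+s_{ab})s_{uj}=\pm3.
\]
Then $3(|K|-1)\le k+6$, again a contradiction.

So $Y$ is transitive, and no vertex outside $Y$ distinguishes two vertices of $Y$. Two consecutive vertices of $Y$ would be twins. Since $T$ is basic, $Y=\{a\}$ for a single vertex $a$.

Third, suppose that $T-a$ contains a diamond $Q$. Then some three-element set $X\subset Q$ forms a diamond with at least $(|K|-4)/4$ of the vertices $j\in K$. Take $U=X\cup\{a\}$. The number $|G(U\sd j)|=|\Pf(X\sd j)|$ equals $3$ for these $j$ and is at least $1$ for all $j\in K$. By~\eqref{three},
\[
|K|+\tfrac12(|K|-4)\le k+6,
\]
that is, $|K|\le\frac23(k+8)$. This is a contradiction as well.

Hence we can switch so that $T-a$ is transitive, with vertices $v_1,\dots,v_{n-1}$ in order. As $v_t$ and $v_{t+1}$ are not twins, the signs $s_{av_t}$ alternate. Every vertex $v_t$ with $1<t<n-1$ has opposite relations to $v_1$ and $v_{n-1}$. Since these two are not twins, $s_{av_1}=s_{av_{n-1}}$, and so $n$ is even. After switching at $a$ if necessary, $T$ is $L_n$.
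\end{proof}

\section{Proofs of results from Section~\ref{results}}\label{mainproofs}

In this section, we prove the two preliminary propositions, then Theorem~\ref{core}, and finally Theorems~\ref{main} and~\ref{local}.

\begin{proof}[Proof of Proposition~\ref{reduction}]
(a) Switch at $j$ if necessary, so that $s_{lj}=s_{li}$ for all $l\notin\{i,j\}$. If an even set $U$ contains $j$ but not $i$, then replacing $j$ by $i$ preserves $|\Pf(U)|$. If it contains both, subtract row and column $i$ from row and column $j$. Row $j$ is left with a single nonzero entry $\pm1$, in column $i$, so $|\Pf(U)|=|\Pf(U\setminus\{i,j\})|$. Thus $T$ and $T-j$ have the same values $|\Pf(U)|$.

(b) We use induction on $n$. Suppose that $i$, $j$ are twins. Switch $T$ so that $T-j$ is a transitive blow-up of a basic tournament, and then switch at $j$ as in~(a). Inserting $j$ next to $i$ in the transitive tournament that contains $i$ exhibits $T$ as a transitive blow-up of the same basic tournament. For the last assertion, note that consecutive vertices within one part of a transitive blow-up are twins, and apply~(a) repeatedly.
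\end{proof}

\begin{proof}[Proof of Proposition~\ref{Ln}]
Even subsets of a transitive tournament, taken in their natural order, have Pfaffian $1$. For $t_1<\dots<t_r$ with $r$ odd, expansion along the row of $a$ therefore gives
\[
\Pf(\{a,v_{t_1},\dots,v_{t_r}\})=\pm\sum_{l=1}^r(-1)^{l+t_l}.
\]
This is at most $r$ in absolute value, with equality when $t_l=l$ for all $l$. The assertions on Pfaffians follow. In particular, $L_n$ is $(n-3)$-admissible but not in $\D_{n-3}$. By Proposition~\ref{reduction}(a), it has no twins.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{core}]
We may assume that $n\ge5$. If $n$ is even, expansion along a row gives $|\Pf(V)|\le(n-1)k$. Since $(n-1)^2\le2^{n-1}$, we have in all cases
\[
d\le2k^2.
\]

(a) Suppose that $n>100(k+3)$. Then $n>70\sqrt d$. We apply Proposition~\ref{few} with $t=2$, so that $\theta=16\ln d/n$. The inequalities $\ln d\le(2/\mathrm e)d^{1/2}$ and $\ln d\le(10/\mathrm e)d^{1/10}$ give
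\[
\theta<\frac{32}{70\,\mathrm e}<\frac15\qquad\text{and}\qquad1.1\,\theta<\frac{176}{70\,\mathrm e}\,d^{-2/5}<d^{-2/5}.
\]
So~\eqref{thetacond} holds, and at most $40$ bundles with nonzero vectors together contain at least $n/2$ links. By Proposition~\ref{sizes}(a), $n/2\le40(k+3)$, a contradiction.

(b) We apply Proposition~\ref{few} with $t=20$. Since $n\ge3k/4$,
\[
1.1\,\theta\le235\,\frac{\ln(2k^2)}k.
\]
Both conditions in~\eqref{thetacond} then follow from
\[
4\bigl(235\ln(2k^2)\bigr)^5<k.
\]
At $k=10^{23}$ the left-hand side is less than $4\cdot10^{22}$, and its ratio to $k$ decreases from there on.

We obtain a system of at least $0.95n\ge0.7125k$ links, divided into at most $40$ bundles. Let $C$ be a largest one. By Proposition~\ref{sizes}(b), each of the others has at most $2+(14k)^{2/3}$ links. Hence
\[
|C|\ge0.7125k-39\bigl(2+(14k)^{2/3}\bigr)\ge0.71k>1+\tfrac23(k+8).
\]
Proposition~\ref{sizes}(c) completes the proof.
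\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Members of $\D_k$ are $k$-admissible. So part~(a) follows from Proposition~\ref{reduction}(b) and Theorem~\ref{core}(a). For part~(b), a basic member of $\D_k$ with $n\ge k+1$ vertices is equivalent to $L_n$ by Theorem~\ref{core}(b). Proposition~\ref{Ln} then forces $n=k+1$. The same proposition shows that $L_{k+1}$ is a basic member of $\D_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Suppose that $T\notin\D_k$, and let $U$ be an even set that is minimal subject to $|\Pf(U)|>k$. We must show that $|U|\le m$. The subtournament on $U$ is $k$-admissible and not in $\D_k$, so it is basic by Proposition~\ref{reduction}(a). Theorem~\ref{core}(a) gives $|U|\le100(k+3)$. If $k\ge10^{23}$ and $|U|\ge3k/4$, then this subtournament is equivalent to $L_{|U|}$, and Proposition~\ref{Ln} gives $|U|-3\le k$.

Finally, by Proposition~\ref{Ln}, the only principal minor of $L_{k+3}$ that exceeds $k^2$ is the one of order $k+3$. So no number smaller than $k+3$ can replace $m$.
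\end{proof}

\end{document}
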